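\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand\PP{{\mathbb P}}
\newcommand\ZZ{{\mathbb Z}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Dil}{D}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\rowspace}{rowspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\title[Codimension-one subspaces via alternating forms]{Codimension-one subspaces of a linear variety\\ via alternating forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

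\begin{abstract}
Jell, Markwig, Rinc\'on and Schr\"oter proved that the codimension-one subspaces of a linear variety $X$ form a linear space in Pl\"ucker coordinates, and gave three descriptions of its matroid. We derive their theorem from one observation: the incidence relations say that an alternating form descends to a quotient. This holds over any commutative ring, so it also replaces their double induction for the Pl\"ucker relations by one use of Cramer's rule. For generic $X$, we identify the matroid with a Dilworth truncation by a single dimension count, without using Brylawski's realization theorem.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Tropicalizations of moduli spaces are usually hard to compute, but the tropicalization of a linear space can be read off from its (valuated) matroid. It is therefore useful to recognize a moduli space as linear. Jell, Markwig, Rinc\'on and Schr\"oter \cite{JMRS} did this for the space $L(X)\subset\Gr(d,n)$ of $d$-dimensional subspaces of a $(d+1)$-dimensional space $X\subset K^n$. Their main theorem \cite[Theorem~6]{JMRS} describes the matroid of $L(X)$ by a matrix $V$ of minors, by the matrix $U$ of incidence relations, and by the lines of the hyperplane arrangement of $X$.

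Their proof has several separate steps. It parametrizes $L(X)$ by the Cauchy--Binet formula and finds the rank of $V$ from a cofactor matrix. It then quotes the classical incidence criterion for two subspaces, and bounds the rank of $U$ by constructing a large triangular submatrix. The ideal-theoretic form of the result \cite[Theorem~3]{JMRS} needs a further argument, with three lemmas and a double induction. Markwig and Schl\"o\ss er \cite{MSch26} recently extended that argument to linear degenerations.

\begin{question}\label{ques-one}
Is there a single reason behind all of these steps?
\end{question}

There is one. Write $X$ as the rowspace of a matrix $W$, viewed as a surjection $K^n\to K^{d+1}$, and view vectors in Pl\"ucker space as alternating $d$-forms on $K^n$. The incidence relations say that a form descends along $W$. Every alternating $d$-form on $K^{d+1}$ is $\det(t,\cdot,\dots,\cdot)$ for a unique vector $t$. For $t\neq0$ it therefore descends once more, to a determinant on $K^{d+1}/Kt$. This proves linearity (Theorem~\ref{thm-linear}), and the main theorem (Theorem~\ref{thm-main}) follows at once. No submatrix of $U$ or $V$ has to be examined, and the incidence criterion is not assumed. Descent also works over rings, which gives the ideal-theoretic statement (Theorem~\ref{thm-saturation}) in a few lines.

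For generic $X$, the matroid of $L(X)$ is a Dilworth truncation \cite[Theorem~16]{JMRS}. Both that proof and the earlier one of Ardila and Billey \cite{AB07} leave the essential point to a theorem of Brylawski \cite{Bry85}.

\begin{question}\label{ques-two}
Can one see directly that the lines of a generic arrangement have only the obvious dependencies?
\end{question}

It suffices to look at minimal dependencies. Such a dependency can be scaled to read $y_1+\dots+y_m=0$, which is a linear condition, and counting its solutions answers the question (Lemma~\ref{lem-count} and Theorem~\ref{thm-generic}).

The four theorems in this note are due to the authors of \cite{JMRS}, the generic one having appeared already in \cite{AB07}. Our contribution is the proofs. They use only textbook tools, and no result of \cite{JMRS} or \cite{Bry85}.

Section~\ref{sec-matroid} contains the linear algebra. After fixing conventions in Subsection~\ref{subsec-prelim}, we answer Question~\ref{ques-one} in Subsections~\ref{subsec-locus} and~\ref{subsec-matroid}, and Question~\ref{ques-two} in Subsection~\ref{subsec-generic}. Section~\ref{sec-tropical} records the tropical consequences and discusses related work. The Appendix proves Theorem~\ref{thm-saturation}.

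\subsection{Index of notation} We keep the symbols of \cite{JMRS} where possible.
\[
\begin{array}{cl}
W & \mbox{A $(d+1)\times n$ matrix with rowspace $X$ and columns $w_1,\dots,w_n$}\\
q_I & \mbox{The maximal minor $\det(W^I)$}\\
P & \mbox{A vector $(P_J)$ in Pl\"ucker space, or the form with these coordinates}\\
\omega_t & \mbox{The form $\det(t,\cdot,\dots,\cdot)$ on $K^{d+1}$}\\
V & \mbox{The matrix of signed $d\times d$ minors of $W$, see Equation \eqref{eq-V}}\\
U & \mbox{The coefficient matrix of the relations $I_{A,B}$, see Equation \eqref{eq-I}}\\
\gamma_B & \mbox{The Cramer relation among the columns of $W^B$, see Equation \eqref{eq-gamma}}
\end{array}
\]

\section{The space of codimension-1 subspaces and its matroid}\label{sec-matroid}

\subsection{Preliminaries}\label{subsec-prelim}

Let $K$ be a field and let $1\le d<n$. (For $d=0$, the space $L(X)$ is the point $\PP^0$ and all statements are trivial.) Subsets of $[n]=\{1,\dots,n\}$ are listed in increasing order. We write $M^J$ for the list of columns of a matrix $M$ indexed by $J$, and $e^J$ for the list of unit vectors $e_j$ with $j\in J$.

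A \emph{form} on a vector space $E$ will mean an alternating $d$-linear form, and $\Alt(E)$ is the space of these. A linear map $\pi\colon E\to F$ pulls forms back by $(\pi^*\omega)(u_1,\dots,u_d)=\omega(\pi u_1,\dots,\pi u_d)$. We identify a form $P$ on $K^n$ with its vector of coordinates $P_J=P(e^J)$, for $J\in\binom{[n]}{d}$. If $M$ is a $d\times n$ matrix of rank $d$, the \emph{Pl\"ucker vector} $(\det M^J)_J$ of its rowspace is thus the form $M^*\det$. Up to scaling, these vectors are the points of $\Gr(d,n)\subset\PP^{\binom nd-1}$.

We use three elementary facts. They hold, for the same reasons, for modules over any commutative ring.

\begin{enumerate}[label=(\Alph*)]
\item\label{descent} \emph{If $\pi\colon E\to F$ is surjective, then $\pi^*$ is injective, and its image consists of the forms that vanish whenever the first argument is in $\ker\pi$.} Indeed, such a form vanishes when any argument is in $\ker\pi$, so its value depends only on the images of the arguments.

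\item\label{omega} \emph{The map $t\mapsto\omega_t=\det(t,\cdot,\dots,\cdot)$ is an isomorphism $K^{d+1}\to\Alt(K^{d+1})$.} Indeed, the coordinate of $\omega_t$ indexed by $[d+1]\setminus i$ is $(-1)^{i+1}t_i$.

\item\label{cramer} (Cramer's rule.) \emph{Any $u_0,\dots,u_{d+1}\in K^{d+1}$ satisfy}
\[
\sum_{k=0}^{d+1}(-1)^k\det(u_0,\dots,\widehat{u_k},\dots,u_{d+1})\,u_k=0 .
\]
\end{enumerate}

\subsection{Linearity of the locus}\label{subsec-locus}

Let $X\subset K^n$ be the rowspace of a matrix $W\in K^{(d+1)\times n}$ of rank $d+1$, and put $q_I=\det(W^I)$. We recall the two matrices of \cite{JMRS} and read them in terms of forms.

The $(d+1)\times\binom nd$ matrix $V$ has entries $V_{i,J}=(-1)^{i+1}\det(W^J_{-i})$, where the subscript means that row $i$ is deleted. Equivalently, its columns $V_J$ are given by
\begin{equation}\label{eq-V}
t\cdot V_J=\det(t,W^J)\qquad\text{for all }t\in K^{d+1}.
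\end{equation}

The matrix $U$ is the coefficient matrix of the \emph{incidence relations}
\begin{equation}\label{eq-I}
I_{A,B}=\sum_{i\in B\setminus A}(-1)^{|[i]\cap A|+|[i]\cap B|}\,q_{B\setminus i}\,P_{A\cup i},
\qquad A\in\tbinom{[n]}{d-1},\ B\in\tbinom{[n]}{d+2},
\end{equation}
as linear functions of $P$. The value $P(e_i,e^A)$ is $(-1)^{|[i]\cap A|}P_{A\cup i}$ for $i\notin A$, and is zero for $i\in A$. Hence
\begin{equation}\label{eq-gamma}
I_{A,B}=P(\gamma_B,e^A),\qquad\text{where}\quad
\gamma_B=\sum_{i\in B}(-1)^{|[i]\cap B|}\,q_{B\setminus i}\,e_i .
\end{equation}

\begin{theorem}[{\cite[Theorem 1 and Corollary 2]{JMRS}}]\label{thm-linear}
The spaces $\rowspace(V)$ and $\ker(U)$ coincide and have dimension $d+1$. Their projectivization is $L(X)$.
\end{theorem}

\begin{proof}
Let $\Omega=W^*\Alt(K^{d+1})$. By \ref{descent} and \ref{omega}, it has dimension $d+1$ and consists of the forms $W^*\omega_t$. Equation \eqref{eq-V} says that $W^*\omega_t=tV$, so $\Omega=\rowspace(V)$.

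The vectors $\gamma_B$ lie in $\ker W$ by \ref{cramer}, and they span it. Indeed, if $q_C\ne0$, the $n-d-1$ vectors $\gamma_{C\cup b}$ with $b\notin C$ are independent, because $\gamma_{C\cup b}$ agrees with $\pm q_Ce_b$ outside $C$. So by \eqref{eq-gamma}, the equation $UP=0$ says that $P$ vanishes whenever its first argument is in $\ker W$. Thus $\Omega=\ker(U)$ by \ref{descent}.

The $d$-dimensional subspaces of $X$ are the rowspaces of the matrices $TW$ with $T\colon K^{d+1}\to K^d$ surjective. Their Pl\"ucker vectors $W^*T^*\det$ lie in $\Omega$. Conversely, given $t\ne0$, choose $T$ with kernel $Kt$. By \ref{descent}, the form $\omega_t$ descends along $T$, so it is a nonzero multiple of $T^*\det$. Hence $W^*\omega_t$ represents the point $\rowspace(TW)$ of $L(X)$.
\end{proof}

\begin{example}
Take $d=2$, $n=4$ and $W=(e_1,\,e_2,\,e_3,\,e_1+e_2+e_3)$. Then $\ker W$ is spanned by $\gamma_{1234}=e_4-e_1-e_2-e_3$, and $I_{1,1234}=P(\gamma_{1234},e_1)=P_{12}+P_{13}-P_{14}$. The solutions of the four incidence relations are the vectors
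\[
W^*\omega_t=(P_{12},P_{13},P_{14},P_{23},P_{24},P_{34})=(t_3,\,-t_2,\,t_3-t_2,\,t_1,\,t_1-t_3,\,t_2-t_1).
\]
\end{example}

By Theorem~\ref{thm-linear}, every solution of the incidence relations satisfies the \emph{Pl\"ucker relations}
\[
R_{A,B}=\sum_{i\in B\setminus A}(-1)^{|[i]\cap A|+|[i]\cap B|}\,P_{B\setminus i}\,P_{A\cup i},
\qquad A\in\tbinom{[n]}{d-1},\ B\in\tbinom{[n]}{d+1}.
\]
The next statement is stronger. It involves no radical, and it does not assume that the $q_I$ are the minors of a matrix. Nothing else depends on it, so its proof is in the Appendix.

\begin{theorem}[{\cite[Theorem 3]{JMRS}}]\label{thm-saturation}
Regard all $P_J$ and $q_I$ as independent variables over $K$ (or over $\ZZ$), and let $\mathcal I$ be the ideal generated by the polynomials \eqref{eq-I}. For every $C\in\binom{[n]}{d+1}$, all Pl\"ucker relations $R_{A,B}$ lie in $(\mathcal I:\langle q_C\rangle^\infty)$.
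\end{theorem}

\subsection{Three descriptions of the matroid}\label{subsec-matroid}

The \emph{matroid} of a linear subspace of $K^N$, or of its projectivization, is the column matroid of any matrix with that rowspace. The kernel and the rowspace of a matrix have dual matroids \cite[Section~2.2]{Oxl11}.

\begin{definition}
The arrangement $\mathcal A(X)$ consists of the subspaces $H_j=\{x\in X\mid x_j=0\}$ for $j\in[n]$. For $J\in\binom{[n]}{d}$, put $\ell_J=\bigcap_{j\in J}H_j$ if this space is a line, and $\ell_J=0$ otherwise. The \emph{matroid of lines} of $\mathcal A(X)$ is the matroid on $\binom{[n]}{d}$ represented by generators of the spaces $\ell_J$.
\end{definition}

\begin{theorem}[{\cite[Theorem 6]{JMRS}}]\label{thm-main}
For every $(d+1)$-dimensional subspace $X\subset K^n$, the matroid of the linear space $L(X)\subset\PP^{\binom nd-1}$ has rank $d+1$ and is equal to each of the following:
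\begin{enumerate}[label=(\roman*)]
\item\label{item-V} the column matroid of $V$;
\item\label{item-U} the dual of the column matroid of $U$;
\item\label{item-lines} the matroid of lines of $\mathcal A(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm-linear} gives the rank, \ref{item-V} and \ref{item-U}. Identify $K^{d+1}$ with $X$ by $x\mapsto xW$, so that $H_j=w_j^\perp$. Taking $t=w_j$ in \eqref{eq-V} shows that $V_J\in H_j$ for $j\in J$. The same equation shows that $V_J\neq0$ exactly when the $w_j$ with $j\in J$ are independent, that is, when $\bigcap_{j\in J}H_j$ is a line. So $V_J$ generates $\ell_J$ in all cases, which gives \ref{item-lines}.
\end{proof}

\begin{remark}\label{rem-valuated}
Theorem~\ref{thm-linear} is an equality of subspaces, so it also gives the valuated version \cite[Remark~7]{JMRS}. Over a valued field, the valuated matroid of $L(X)$ is that of $\rowspace(V)$, and it is dual to that of $\rowspace(U)$. In \ref{item-lines}, one uses $V_J$ as the generator of $\ell_J$.
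\end{remark}

\subsection{Genericity and a dimension count}\label{subsec-generic}

From now on, $K$ is algebraically closed.

\begin{definition}
The \emph{relabeled Dilworth truncation} $\widetilde\Dil_{n-d}(U_{n,n})$ of the free matroid has ground set $\binom{[n]}{d}$. A family is independent in it if any $m\geq1$ distinct members $J_1,\dots,J_m$ satisfy
\begin{equation}\label{eq-Dilworth}
|J_1\cap\dots\cap J_m|\le d+1-m .
\end{equation}
\end{definition}

We use two standard facts about a morphism of varieties. The dimension of the source is at most that of the target plus the largest dimension of a fiber, and it is at least the dimension of the closure of the image. The empty set has infinite codimension.

\begin{lemma}\label{lem-count}
Let $m\geq2$, and let $F_1,\dots,F_m\subset K^n$ be subspaces of dimension $c+1$ whose sum has dimension $f$. Let $Z$ be the set of those $X\in\Gr(n-c,n)$ that contain a minimally dependent list of vectors $y_1\in F_1,\dots,y_m\in F_m$. Then the closure of $Z$ has codimension at least $f-(m+c-1)$.
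\end{lemma}

\begin{proof}
A minimally dependent list spans a space of dimension $m-1$, and after rescaling its members we have $y_1+\dots+y_m=0$. The solutions of this equation in $F_1\times\dots\times F_m$ form a vector space $\Sigma$ of dimension $m(c+1)-f$. Let $\Sigma^\circ\subset\PP(\Sigma)$ be the open set where the $y_s$ span a space of dimension $m-1$. For each $y\in\Sigma^\circ$, the spaces $X$ containing this span form a Grassmannian of codimension $c(m-1)$, or the empty set. So the variety of all such pairs $(y,X)$ has dimension at most
\[
\big(m(c+1)-f-1\big)+\dim\Gr(n-c,n)-c(m-1)=\dim\Gr(n-c,n)-f+(m+c-1).
\]
Its image in $\Gr(n-c,n)$ contains $Z$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.2]{AB07}, \cite[Proposition 9 and Theorem 16]{JMRS}}]\label{thm-generic}
For all $X$ in a dense open subset of $\Gr(d+1,n)$, the matroid of $L(X)$ is $\widetilde\Dil_{n-d}(U_{n,n})$.
\end{theorem}

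\begin{proof}
Given $m\geq2$ distinct $d$-sets $J_1,\dots,J_m$, apply Lemma~\ref{lem-count} with $c=n-d-1$ and $F_s=\{x\in K^n\mid x_j=0\text{ for }j\in J_s\}$. Here $f=n-|\bigcap_sJ_s|$. By Theorem~\ref{thm-main}\ref{item-lines}, the spaces $X$ for which $\{J_1,\dots,J_m\}$ is a circuit therefore lie in a closed set of codimension at least
\begin{equation}\label{eq-codim}
d+2-m-|J_1\cap\dots\cap J_m| .
\end{equation}
This number is positive when \eqref{eq-Dilworth} holds. Remove the resulting finitely many proper closed sets, and the loci $q_I=0$, from the irreducible variety $\Gr(d+1,n)$. Let $X$ lie in the dense open set that remains.

Since no $q_I$ vanishes, any $r\le d$ of the $H_j$ meet in dimension $d+1-r$. In particular every $\ell_J$ is a line, so every circuit has at least two members, and it violates \eqref{eq-Dilworth} by the choice of $X$. Conversely, if $J_1,\dots,J_m$ violate \eqref{eq-Dilworth}, their lines lie in a space of dimension $d+1-|\bigcap_sJ_s|<m$ and are dependent. Thus a family is dependent exactly when some subfamily violates \eqref{eq-Dilworth}.
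\end{proof}

Any two dense open sets meet, so the conclusion holds on every dense open set on which the matroid of $L(X)$ is constant. Following \cite{JMRS}, we call the spaces in such a set \emph{generic}.

\begin{example}
For $d=2$, $n=6$ and the family $\{12,34,56\}$, the bound \eqref{eq-codim} is $1$. The three lines are indeed dependent along a hypersurface, namely $q_{134}q_{256}=q_{156}q_{234}$; see \cite[Example~11]{JMRS}. For $\{12,13,14\}$ the bound is $0$. These three lines lie in $H_1$, and generically they form a circuit.
\end{example}

\section{Tropicalizing the space of codimension-1 subspaces}\label{sec-tropical}

\subsection{The tropicalized moduli space}

Suppose that $K$ has a nontrivial non-Archimedean valuation. The tropicalization of a linear space is determined by its valuated matroid \cite[Chapter~4]{MS15}. A linear space has \emph{constant coefficients} if it is defined over a trivially valued subfield. The tropicalization of its intersection with the torus is then the Bergman fan of its matroid \cite{AK06}, which is understood to be empty if there is a loop. We recover \cite[Corollaries~19 and~23]{JMRS}.

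\begin{corollary}
If $X$ has constant coefficients, then $\trop(L(X))$ is the Bergman fan of the matroid described in Theorem~\ref{thm-main}. If $X$ is also generic, this is the Bergman fan of $\widetilde\Dil_{n-d}(U_{n,n})$.
\end{corollary}

\begin{proof}
The entries of $V$ lie in any subfield that contains those of $W$, so $L(X)$ has constant coefficients. Now apply Theorems~\ref{thm-main} and~\ref{thm-generic}.
\end{proof}

\subsection{Earlier work and connections}

\subsubsection{Exterior algebra}
The space $\Omega$ in the proof of Theorem~\ref{thm-linear} is $\bigwedge^dX\subset\bigwedge^dK^n$. It is classical that contractions detect the smallest subspace carrying a multivector, and that $d$-vectors in dimension $d+1$ are decomposable; see \cite[Chapter~1, Section~5]{GH78} for this approach to the Pl\"ucker relations. Facts \ref{descent} and \ref{omega} are versions of these ideas. Equation \eqref{eq-V} appears for $t=e_i$ in \cite[proof of Proposition~9]{JMRS}, and our last step from \ref{item-V} to \ref{item-lines} is essentially the one in that paper.

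\subsubsection{Adjoints}
Up to loops and parallel elements, the columns of $V$ represent the type~I adjoint of Bixby and Coullard \cite{BC88}. Shin \cite[Section~2]{Shi26} gives an account of this construction and its other names. Wang \cite[Proposition~5.7]{Wan24} shows that the valuated matroid of $L(X)$ is an adjoint of that of $X$.

\subsubsection{Dilworth truncations}
Mason \cite{Mas77} proposed realizing Dilworth truncations by generic linear sections, and Brylawski \cite{Bry85} proved that this works. Lov\'asz \cite{Lov77} found a rank formula for a generic hyperplane section of an arbitrary family of subspaces. Proofs of that formula in any codimension are given in \cite{RW19,ADT25}. The independence statement in Theorem~\ref{thm-generic} also follows from a result in coding theory \cite[Proposition~2.1]{BGM22}, whose proof rests on Hall's marriage theorem. Lemma~\ref{lem-count} uses the standard technique of counting dimensions in an incidence variety. Applying it only to circuits removes the need for a matching theorem or a rank formula, and it gives the bound \eqref{eq-codim} as well.

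\section*{Appendix}

\noindent We repeat the descent from Subsection~\ref{subsec-locus} over a ring.

\begin{proof}[Proof of Theorem~\ref{thm-saturation}]
Let $\Lambda$ be the polynomial ring modulo $\mathcal I$, with $q_C$ inverted. We must show that $R_{A,B}=0$ in $\Lambda$. The variables $P_J$ define a form $P$ on $\Lambda^n$, and \eqref{eq-gamma} remains valid.

For $b\notin C$, the vector $\gamma_{C\cup b}$ agrees with $\pm q_Ce_b$ outside $C$. As $q_C$ is a unit, these vectors and the $e_i$ with $i\in C$ form a basis of $\Lambda^n$. So there is a surjection $W\colon\Lambda^n\to\Lambda^{d+1}$ whose kernel is spanned by the $\gamma_{C\cup b}$. The incidence relations hold in $\Lambda$, so \eqref{eq-gamma}, \ref{descent} and \ref{omega} give $P=W^*\omega_t$ for some $t\in\Lambda^{d+1}$. Writing $B=\{b_1<\dots<b_{d+1}\}$ and $w_i=We_i$, we get
\[
R_{A,B}=\sum_{k=1}^{d+1}(-1)^kP_{B\setminus b_k}\,P(e_{b_k},e^A)
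=\det\Big(t,\ \sum_{k=1}^{d+1}(-1)^k\det(t,W^{B\setminus b_k})\,w_{b_k},\ W^A\Big).
\]
By \ref{cramer} applied to $t,w_{b_1},\dots,w_{b_{d+1}}$, the second column is $-\det(W^B)\,t$. It is a multiple of the first column, so $R_{A,B}=0$.
\end{proof}

\begin{remark}
The proof never uses the coordinates of $\gamma_{C\cup b}$ inside $C$. It therefore applies unchanged to the degenerate incidence relations of \cite{MSch26}, in which the terms of \eqref{eq-I} with $i$ in a fixed set $S$ are omitted, provided that $S\subseteq C$.
\end{remark}

\end{document}
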